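\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dob}{dob}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rq}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An optimal Doeblin theorem and its converse]{Ergodicity of non-conservative semigroups: an optimal Doeblin theorem and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive semigroups which need be neither conservative nor homogeneous in time. Bansaye, Cloez and Gabriel derived their asymptotic behavior in total variation from four Doeblin-type conditions. We show that two of these conditions can be dropped: divergence of the series of coupling constants is enough. The error is bounded by an explicit function of the coupling capacity alone, and this function is optimal at every point. We also prove a converse, and show that the capacity gives the exact order of the error in a weighted norm. As applications, we answer a question of Champagnat and Villemonais on uniform exponential forgetting in varying environment, and we obtain a variational formula for the spectral gap of homogeneous semigroups.
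\end{abstract}

\keywords{Positive semigroups; non-autonomous linear equations; Doeblin condition; weak ergodicity; Hilbert's projective metric; spectral gap}
\subjclass[2020]{Primary 47A35; Secondary 35B40, 47D06, 60J35}

\maketitle
\tableofcontents

\section{Introduction}

A linear evolution equation which preserves positivity, such as the equation for the density of a population in a varying environment, is described by positive kernels $(M_{s,t})_{0\le s\le t}$ with $M_{s,t}=M_{s,u}M_{u,t}$. They act on measures on the left and on functions on the right, and $m_{s,t}=M_{s,t}\1$ is the mass at time $t$ produced by a unit mass at time $s$. We ask when the semigroup is asymptotically of rank one, that is
\begin{equation}\label{approx}
\mu M_{s,t}\approx\mu(h_s)\,r_{s,t}\,\gamma_t\qquad(t\to\infty)
\end{equation}
for a positive function $h_s$, numbers $r_{s,t}>0$ and probability measures $\gamma_t$.

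Bansaye, Cloez and Gabriel \cite[Theorem 2.3]{BCG} prove \eqref{approx} from conditions on successive intervals $[t_{i-1},t_i]$, $1\le i\le N$. The first two, called (A1) and (A2), come from Champagnat and Villemonais \cite{CV16}:
\[
\delta_xM_{t_{i-1},t_i}\ge c_i\,m_{t_{i-1},t_i}(x)\,\nu_i,\qquad \nu_i(m_{t_i,\tau})\ge d_i\|m_{t_i,\tau}\|_\infty .
\]
The other two, (A3) and (A4), involve constants $\alpha,\beta$ and a probability measure $\nu$ which must not depend on the subdivision:
\[
\|m_{t_N,\tau}\|_\infty\le\alpha\,c_N\,\nu_N(m_{t_N,\tau}),\qquad \|m_{s,\tau}\|_\infty\le\beta\,\nu(m_{s,\tau}).
\]
Here $\tau\ge t_N$ is arbitrary. The relative error in \eqref{approx} is then at most $8(2+\alpha)\prod_i(1-c_id_i)$, once the product is below $1/(4\alpha)$. Condition (A3) asks for a coupling of fixed strength at arbitrarily large times. Nothing of the kind is needed for Markov chains, where $\sum c_i=\infty$ suffices, and where the existence of a subdivision with this property is also necessary (see \cite{Haj} for finite chains). We establish the corresponding statements for non-conservative semigroups.

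\paragraph{\it Sufficiency and the optimal bound}
Conditions (A3) and (A4) can be removed, so that $\sum c_id_i=\infty$ implies \eqref{approx}. With $q=\prod_i(1-c_id_i)$, the relative error is at most
\begin{equation}\label{defF}
F(q)=2q+\frac1{(1-q)^2}-1=4q+O(q^2),
\end{equation}
and $F(q)$ cannot be lowered for any $q\in(0,1)$. This holds under a weaker condition than (A1)--(A2), in which initial points are only coupled two at a time (Theorem~\ref{th:main}).

\paragraph{\it Necessity}
The weaker condition holds from every initial time if and only if the mass ratios converge uniformly to those of a harmonic function whose Doob transform is weakly ergodic. It then gives the order of the error in a weighted norm. On countably generated spaces it can be realized with a single minorizing measure on each interval (Theorem~\ref{th:conv}).

\paragraph{\it Uniformly ergodic and homogeneous semigroups}
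In the homogeneous case, (A1)--(A2) are equivalent to uniform exponential convergence of the normalized semigroup \cite{CV16}. The extension to varying environments is left as an open question in \cite[Section 2]{CV18}. We show that it is false in general, and true exactly when a non-degeneracy condition on time intervals of length one is added (Theorem~\ref{th:unif}). For homogeneous semigroups, the constants in (A1)--(A2) determine the spectral gap exactly (Theorem~\ref{th:gap}).

\medskip
The forgetting of the initial profile follows from the contraction of auxiliary Markov kernels, for which we rely on \cite{DM,CV16,CV18,BCG}. The difficulty lies in the existence of $h_s$. The usual argument divides the contraction estimate by a coupling constant, and this is where $\alpha$ comes from. The most general criterion that we know of this kind is \cite[Proposition 3.1]{CV18}. It requires
\begin{equation}\label{CVcrit}
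\liminf_{n\to\infty}\frac1{d'_n}\prod_{k\le n}(1-d_k)=0,
\end{equation}
where $d_k$ is a pairwise coupling coefficient for the $k$th interval and $d'_k\le d_k$ is its analogue for all initial points at once. For $d_n=d'_n=c/n$, it needs $c>1$ and gives the rate $n^{1-c}$. We only need $\sum d_k=\infty$, and in this example we obtain $n^{-c}$ for every $c>0$. The same division occurs in Ligonni\`ere's work on stationary environments \cite{Lig}.

We avoid it by a contraction inequality in Hilbert's projective metric (Lemma~\ref{lem:proj}). Birkhoff's theorem \cite{Bir} and its versions for bounded variants of this metric \cite{CF,Lig2} need two-sided bounds on the kernels. Our inequality needs none, because it is applied only to the functions $m_{t,\tau}$. For finite matrices, necessary and sufficient conditions for weak ergodicity in terms of an associated Markov chain were given by Cohn and Nerman \cite{CN}. Lyapunov methods \cite{BCGM,DHJ} treat convergence which is not uniform in the initial point, under hypotheses which are uniform in time. We do not address that regime.

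Section~\ref{sec:gen} contains the two general theorems and their proofs, and Section~\ref{sec:app} the applications. The examples of Appendix~\ref{app} show that the earlier criteria are strictly stronger than ours, and that the converse statements cannot be simplified.

\section{General statements and proofs}\label{sec:gen}

\subsection{Preliminaries on kernels and semigroups}

Let $(\X_t)_{t\ge0}$ be nonempty measurable spaces. We write $\M(\X)$, $\M_+(\X)$ and $\P(\X)$ for the finite signed measures, the finite positive measures and the probability measures on $\X$. We set $\|\mu\|_\TV=|\mu|(\X)$, and recall that $|\mu|(w)=\sup_{|f|\le w}\mu(f)$ for bounded measurable $w\ge0$. A few statements use the following assumption, which will always be mentioned:
\begin{equation}\label{CG}\tag{CG}
\text{the $\sigma$-algebra of each $\X_t$ is countably generated.}
\end{equation}

A \emph{semigroup} is a family of positive kernels $M_{s,t}$ from $\X_s$ to $\X_t$ such that $M_{t,t}=\mathrm{Id}$, $M_{s,t}=M_{s,u}M_{u,t}$ for $s\le u\le t$, and each function $m_{s,t}=M_{s,t}\1$ is bounded and positive. A sequence of kernels $(K_n)_{n\ge1}$ defines the semigroup $M_{s,t}=K_{\lfloor s\rfloor+1}\cdots K_{\lfloor t\rfloor}$. For nonzero $\mu\in\M_+(\X_s)$ we put
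\[
\Phi_{s,t}(\mu)=\frac{\mu M_{s,t}}{\mu(m_{s,t})}.
\]
This is a mixture of the measures $\Phi_{s,t}(\delta_x)$, and $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$.

The Dobrushin coefficient of a Markov kernel $P$ is $\dob(P)=\frac12\sup_{x,y}\|\delta_xP-\delta_yP\|_\TV$. It is submultiplicative, and $\|\mu P-\tilde\mu P\|_\TV\le2\dob(P)$ for all probability measures $\mu,\tilde\mu$.

\subsection{Coupling constants}

\begin{defi}\label{def:cc}
Let $u\le v\le t$. A number $\eps\in[0,1]$ is a \emph{coupling constant on $[u,v]$ with horizon $t$} if for all $x,y\in\X_u$ there are $\nu\in\M_+(\X_v)$ and $a_x,a_y\ge0$ such that, for $z\in\{x,y\}$ and all $\tau\ge t$,
\begin{equation}\label{D}\tag{D}
\delta_zM_{u,v}\ge a_z\nu,\qquad a_z\,\nu(m_{v,\tau})\ge\eps\,m_{u,\tau}(z).
\end{equation}
It is \emph{common} if $\nu$ can be chosen independently of $x$ and $y$. When no horizon is mentioned, it is $t=v$.
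\end{defi}

In words, the populations issued from $x$ and $y$ share a component, up to a scalar, and this component produces at least a fraction $\eps$ of their mass at all late times. Following \cite{BCG}, we define the \emph{coupling capacity}
\[
C(s,t)=\sup\Big\{-\sum_{i=1}^N\log(1-\eps_i)\Big\}\in[0,\infty],\qquad q_{s,t}=\e^{-C(s,t)}.
\]
The supremum runs over all $s\le t_0\le\dots\le t_N\le t$ and all coupling constants $\eps_i$ on $[t_{i-1},t_i]$ with horizon $t$. A coupling constant remains one when the horizon increases, so $t\mapsto C(s,t)$ is nondecreasing.

We now compare \eqref{D} with the usual conditions. Given $u\le v\le t$, constants $c,d\in[0,1]$ and $\nu\in\P(\X_v)$, consider the inequalities
\begin{align}
\delta_xM_{u,v}&\ge c\,m_{u,v}(x)\,\nu,\label{A1}\tag{A1}\\
\nu(m_{v,\tau})&\ge d\,\|m_{v,\tau}\|_\infty,\label{A2}\tag{A2}\\
m_{u,v}(x)\,\nu(m_{v,\tau})&\ge d\,m_{u,\tau}(x),\label{A2p}\tag{A2$'$}
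\end{align}
for all $x\in\X_u$ and $\tau\ge t$. The default horizon is again $t=v$. Since $m_{u,\tau}\le m_{u,v}\|m_{v,\tau}\|_\infty$, condition \eqref{A2} implies \eqref{A2p}. The pairwise coefficient of \cite{CV18} is
\[
d_{u,v}=\inf_{x,y\in\X_u}\ \inf_{\tau\ge v}\ \frac{\big(\Phi_{u,v}(\delta_x)\wedge\Phi_{u,v}(\delta_y)\big)(m_{v,\tau})}{\|m_{v,\tau}\|_\infty}.
\]

\begin{lem}[Comparison of the conditions]\label{lem:comp}
(i) Under \eqref{A1} and \eqref{A2p}, $cd$ is a common coupling constant with horizon $t$. Under \eqref{A1} and \eqref{A2} with $cd>0$, so is the number $cd/(1-c+cd)\ge cd$.

(ii) The coefficient $d_{u,v}$ is a coupling constant on $[u,v]$.

(iii) If $\eps>0$ is a common coupling constant on $[u,v]$, then \eqref{A1} and \eqref{A2p} hold with $c=d=\eps$ and some $\nu\in\P(\X_v)$. Moreover $\nu(m_{v,\tau})\ge\eps\,\Phi_{u,v}(\mu)(m_{v,\tau})$ for all $\mu\in\P(\X_u)$ and $\tau\ge v$.
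\end{lem}

\begin{proof}
(i) Take $a_x=c\,m_{u,v}(x)$. The first claim is immediate. For the second, the positive measure $\delta_xM_{u,v}-a_x\nu$ has mass $(1-c)m_{u,v}(x)$, so
\[
m_{u,\tau}(x)\le a_x\nu(m_{v,\tau})+(1-c)m_{u,v}(x)\|m_{v,\tau}\|_\infty\le a_x\nu(m_{v,\tau})\Big(1+\frac{1-c}{cd}\Big).
\]

(ii) Take $\nu=\Phi_{u,v}(\delta_x)\wedge\Phi_{u,v}(\delta_y)$ and $a_z=m_{u,v}(z)$.

(iii) Normalize $\nu$ to be a probability measure. The first inequality in \eqref{D} gives $a_x\le m_{u,v}(x)$, and the second with $\tau=v$ gives $a_x\ge\eps\,m_{u,v}(x)$. Inserting these bounds in \eqref{D} yields \eqref{A1} and \eqref{A2p}. The last claim follows by integrating \eqref{A2p} against $\mu$.
\end{proof}

\subsection{General results}

Recall the increasing function $F$ of \eqref{defF}, and set $F(1)=\infty$.

\begin{theo}\label{th:main}
Let $s\ge0$ be such that $C(s,t)\to\infty$ as $t\to\infty$, and let $\nu\in\P(\X_s)$. There is a unique bounded measurable function $h_s:\X_s\to(0,\infty)$ such that
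\begin{equation}\label{main}
\Big\|\mu M_{s,t}-\mu(h_s)\,\nu(m_{s,t})\frac{\gamma M_{s_0,t}}{\gamma(m_{s_0,t})}\Big\|_\TV\le F(q_{s,t})\,|\mu|(h_s)\,\nu(m_{s,t})
\end{equation}
for all $t$ with $C(s,t)>0$, all $\mu\in\M(\X_s)$, all $s_0\le s$ and all nonzero $\gamma\in\M_+(\X_{s_0})$. Moreover $\nu(h_s)=1$, and for all $\tau\ge t$,
\begin{gather}
(1-q_{s,t})^2\,h_s\le\frac{m_{s,\tau}}{\nu(m_{s,\tau})}\le(1-q_{s,t})^{-2}\,h_s,\label{mass}\\
\Big|\mu M_{s,t}-\mu(h_s)\,\nu(m_{s,\tau})\frac{\gamma M_{s_0,t}}{\gamma(m_{s_0,\tau})}\Big|(m_{t,\tau})\le F(q_{s,t})\,|\mu|(h_s)\,\nu(m_{s,\tau}).\label{weighted}
\end{gather}
For every $q\in(0,1)$, $F(q)$ is the smallest constant for which \eqref{main} holds whenever $q_{s,t}=q$. This remains so on a space of four points, with a capacity realized by \eqref{A1}--\eqref{A2}.
\end{theo}

By Lemma~\ref{lem:comp}, the hypothesis holds as soon as $\sum c_id_i=\infty$ or $\sum d_{t_{i-1},t_i}=\infty$ along some subdivision of $[s,\infty)$.

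\begin{Rq}
Theorem~\ref{th:main} contains \cite[Theorem 2.3]{BCG}. Let $C_{\alpha,\beta,\nu}$ be the capacity defined there. If \eqref{A2} is required on every interval, then $C\ge C_{\alpha,\beta,\nu}$. In \cite[Definition 2.2]{BCG} it is only written for $i<N$. On the last interval, however, (A3) gives \eqref{A2} with $d=1/(\alpha c_N)$, and Lemma~\ref{lem:comp}(i) gives a coupling constant with $1-\eps_N\le\alpha(1-c_N)$. So in any case $q_{s,t}\le\alpha\,\e^{-C_{\alpha,\beta,\nu}(s,t)}$. It remains to note that $F(q)\le6q$ for $q\le1/4$, and that (A4) and \eqref{mass} give $h_s\le\beta$.
\end{Rq}

We turn to the converse. A family $(h_t)_{t\ge0}$ of positive bounded measurable functions is \emph{harmonic} if $M_{s,t}h_t=h_s$ for $s\le t$. Its Doob transform is the Markov semigroup $Q_{s,t}f=M_{s,t}(h_tf)/h_s$. Fix $\rho_0\in\P(\X_0)$, put $\rho_t=\rho_0M_{0,t}$, and normalize $h$ by $\rho_0(h_0)=1$, so that $\rho_t(h_t)=1$ for all $t$. We measure the error by
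\[
E(s,t)=\sup_{x\in\X_s}\ \sup_{\tau\ge t}\ \frac{|\delta_xM_{s,t}-h_s(x)\rho_t|(m_{t,\tau})}{h_s(x)\,\rho_t(m_{t,\tau})}.
\]
The term $\tau=t$ is the relative error in total variation. The other terms weigh the error by the mass it produces later.

\begin{theo}\label{th:conv}
The following are equivalent.
\begin{enumerate}
\item[(i)] For every $s\ge0$, $C(s,t)\to\infty$ as $t\to\infty$.
\item[(ii)] There is a harmonic family $h$ such that, for every $s\ge0$, as $t\to\infty$,
\[
\sup_{x,y\in\X_s}\Big|\frac{m_{s,t}(x)\,h_s(y)}{m_{s,t}(y)\,h_s(x)}-1\Big|\to0\qquad\text{and}\qquad\dob(Q_{s,t})\to0.
\]
\end{enumerate}
Under \eqref{CG} they are also equivalent to:
\begin{enumerate}
\item[(iii)] There are times $t_0<t_1<\dots$ tending to infinity such that \eqref{A1} and \eqref{A2p} hold on each $[t_{i-1},t_i]$, with constants satisfying $\sum c_id_i=\infty$.
\end{enumerate}
When (i) holds, $h$ is unique up to a constant factor, and for all $s\le t$,
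\begin{equation}\label{twosided}
\tfrac13\,\e^{-C(s,t)}\le E(s,t)\le F\big(\e^{-C(s,t)}\big).
\end{equation}
\end{theo}

Appendix~\ref{app} shows that \eqref{A2p} cannot be replaced by \eqref{A2} in (iii). It also shows that the unweighted approximation \eqref{approx}, even with an exponential rate, does not imply (i).

\subsection{Proof of Theorem \ref{th:main}}

The first lemma is the contraction argument of \cite{CV16,CV18,BCG}, adapted to \eqref{D}.

\begin{lem}[Doeblin contraction]\label{lem:dob}
For $s\le t\le\tau$ and nonzero $\mu,\tilde\mu\in\M_+(\X_s)$,
\[
\Big|\frac{\mu M_{s,t}}{\mu(m_{s,\tau})}-\frac{\tilde\mu M_{s,t}}{\tilde\mu(m_{s,\tau})}\Big|(m_{t,\tau})\le2q_{s,t}.
\]
\end{lem}

\begin{proof}
The kernels $P^{(\tau)}_{u,v}f=M_{u,v}(fm_{v,\tau})/m_{u,\tau}$, $u\le v\le\tau$, form a Markov semigroup. Let $\eps>0$ be a coupling constant on $[u,v]$ with horizon $t$. By \eqref{D}, both $\delta_xP^{(\tau)}_{u,v}$ and $\delta_yP^{(\tau)}_{u,v}$ dominate $\eps$ times the probability measure $m_{v,\tau}\nu/\nu(m_{v,\tau})$. Hence $\dob(P^{(\tau)}_{u,v})\le1-\eps$, and submultiplicativity gives $\dob(P^{(\tau)}_{s,t})\le q_{s,t}$. The left-hand side in the lemma is the total variation distance between the images under $P^{(\tau)}_{s,t}$ of the probability measures $m_{s,\tau}\mu/\mu(m_{s,\tau})$ and $m_{s,\tau}\tilde\mu/\tilde\mu(m_{s,\tau})$.
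\end{proof}

The next lemma replaces (A3) and (A4). For positive functions $f,g$ on the same space, set
\[
\theta(f,g)=\sqrt{\inf(f/g)\,\inf(g/f)}=\inf_{x,y}\sqrt{\frac{f(x)g(y)}{g(x)f(y)}}\in[0,1].
\]
Hilbert's projective distance between $f$ and $g$ is $-2\log\theta(f,g)$.

\begin{lem}[Projective contraction]\label{lem:proj}
Let $\tau,\tau'\ge t$. If $\eps$ is a coupling constant on $[u,v]$ with horizon $t$, then
\begin{equation}\label{contr}
1-\theta(m_{u,\tau},m_{u,\tau'})\le(1-\eps)\big(1-\theta(m_{v,\tau},m_{v,\tau'})\big).
\end{equation}
Consequently $\theta(m_{s,\tau},m_{s,\tau'})\ge1-q_{s,t}$ for all $s\le t$.
\end{lem}

\begin{proof}
Write $M=M_{u,v}$, $f=m_{v,\tau}$, $g=m_{v,\tau'}$, $p=\inf(f/g)$ and $p'=\inf(g/f)$. For $\eps=0$, \eqref{contr} follows from $Mf\ge pMg$ and $Mg\ge p'Mf$.

Let $\eps>0$, fix $x,y\in\X_u$, and take $\nu,a_x,a_y$ as in \eqref{D}. Put $\ell=\nu(f)/\nu(g)$, so that $\ell\ge p$ and $1/\ell\ge p'$. As $f-pg\ge0$, condition \eqref{D} at $x$ with terminal time $\tau'$ gives
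\[
M(f-pg)(x)\ge a_x\nu(f-pg)=(\ell-p)\,a_x\nu(g)\ge\eps(\ell-p)\,Mg(x).
\]
In the same way, condition \eqref{D} at $y$ with terminal time $\tau$ gives $M(g-p'f)(y)\ge\eps(1/\ell-p')Mf(y)$. By the Cauchy--Schwarz inequality,
\[
\frac{Mf(x)}{Mg(x)}\,\frac{Mg(y)}{Mf(y)}\ge\big(\eps\ell+(1-\eps)p\big)\Big(\frac\eps\ell+(1-\eps)p'\Big)\ge\Big(\eps+(1-\eps)\sqrt{pp'}\Big)^2.
\]
The right-hand side does not depend on $x,y$, and \eqref{contr} follows.

For the last claim, apply \eqref{contr} along a subdivision, with $\eps=0$ on $[s,t_0]$. Then use $\theta\ge0$ at time $t_N$, and optimize over subdivisions and constants.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{th:main}]
Put $g_\tau=m_{s,\tau}/\nu(m_{s,\tau})$ and $q=q_{s,t}<1$. For $\tau,\tau'\ge t$, Lemma~\ref{lem:proj} reads
\[
g_\tau(x)\,g_{\tau'}(y)\ge(1-q)^2\,g_{\tau'}(x)\,g_\tau(y)\qquad(x,y\in\X_s).
\]
Integrating in $y$ against $\nu$ gives $g_\tau\ge(1-q)^2g_{\tau'}$. Since $q_{s,t}\to0$, the functions $\log g_\tau$ satisfy the uniform Cauchy criterion. Let $h_s=\lim_{\tau\to\infty}g_\tau$. Passing to the limit gives \eqref{mass}. Hence $h_s$ is positive and bounded, $g_\tau\to h_s$ uniformly, and $\nu(h_s)=1$.

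Next fix $x\in\X_s$, and set $A=\delta_xM_{s,t}/m_{s,\tau}(x)$ and $G=\gamma M_{s_0,t}/\gamma(m_{s_0,\tau})$. Then
\[
\frac{\delta_xM_{s,t}}{\nu(m_{s,\tau})}-h_s(x)\,G=\big(g_\tau(x)-h_s(x)\big)A+h_s(x)\,(A-G).
\]
We have $A(m_{t,\tau})=1$, and $|g_\tau-h_s|\le((1-q)^{-2}-1)h_s$ by \eqref{mass}. Lemma~\ref{lem:dob}, applied to $\delta_x$ and $\gamma M_{s_0,s}$, gives $|A-G|(m_{t,\tau})\le2q$. This proves \eqref{weighted} for $\mu=\delta_x$. For general $\mu$, test against a function $|f|\le m_{t,\tau}$ and integrate in $x$. The case $\tau=t$ is \eqref{main}.

Finally, any function satisfying \eqref{main} satisfies $|g_t-h_s|\le F(q_{s,t})h_s$, as one sees by taking $\mu=\delta_x$ and testing against $\1$. It is therefore the limit of $g_t$.
\end{proof}

\begin{proof}[Proof of the optimality of $F$]
Let $q,\eta\in(0,1)$, $c=1-q$ and $\X=\{0,1,2,3\}$. Define
\[
\delta_xK_1=c\,\delta_0+q\,\delta_x,\qquad K_2=\operatorname{diag}(1,1,\eta,1),\qquad \delta_xK_3=w(x)\,\delta_0\quad\text{with }w=(1,\eta,1/\eta,1),
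\]
and $\delta_xK_n=\delta_0$ for $n\ge4$. The functions $m_{1,\tau}$ are $\1$, $(1,1,\eta,1)$ and, for $\tau\ge3$, $(1,\eta,1,1)$. So \eqref{A1}--\eqref{A2} hold on $[0,1]$ with the measure $\delta_0$ and the constants $c$ and $d=1$, whence $q_{0,2}\le q$. Since
\[
\delta_1M_{0,2}=c\,\delta_0+q\,\delta_1,\qquad\delta_3M_{0,2}=c\,\delta_0+q\,\delta_3,
\]
Lemma~\ref{lem:dob} shows that $q_{0,2}=q$. Also $C(0,3)=\infty$, because $1$ is a coupling constant on $[2,3]$.

Take $s=s_0=0$, $t=2$, $\mu=\delta_1$, $\nu=\delta_2$ and $\gamma=\delta_3$. Then $h_0=m_{0,3}$ and $\mu(h_0)=\nu(m_{0,2})=c+q\eta$. With $k=(c+q\eta)^2\le1$, the left-hand side of \eqref{main} divided by $\mu(h_0)\nu(m_{0,2})$ equals
\[
\frac{c(1-k)+q+kq}{k}=\frac1k-c+q.
\]
This tends to $F(q)$ as $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:conv}}

We first show that any rank one approximation in the weighted norms yields a coupling constant.

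\begin{lem}\label{lem:rank}
Let $s\le t$, $\kappa\ge0$, $k:\X_s\to(0,\infty)$ and $\rho\in\M_+(\X_t)$ be such that
\[
|\delta_xM_{s,t}-k(x)\rho|(m_{t,\tau})\le\kappa\,k(x)\,\rho(m_{t,\tau})\qquad(x\in\X_s,\ \tau\ge t).
\]
Then $q_{s,t}\le3\kappa$.
\end{lem}

\begin{proof}
We may assume $\kappa<1/3$. Put $A_z=\delta_zM_{s,t}/k(z)$, $a_z=k(z)$ and $\nu=A_x\wedge A_y$. Then $\nu\ge\rho-|A_x-\rho|-|A_y-\rho|$. For $z\in\{x,y\}$ and $\tau\ge t$, it follows that
\[
a_z\nu(m_{t,\tau})\ge(1-2\kappa)k(z)\rho(m_{t,\tau})\ge\frac{1-2\kappa}{1+\kappa}\,m_{s,\tau}(z)\ge(1-3\kappa)\,m_{s,\tau}(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i)$\Leftrightarrow$(ii) and of \eqref{twosided}]
Assume (i). Since $\rho_0(m_{0,\tau})=\rho_s(m_{s,\tau})$, Theorem~\ref{th:main} with $\nu=\rho_s/\rho_s(\1)$ shows that
\begin{equation}\label{hlim}
h_s=\lim_{\tau\to\infty}\frac{m_{s,\tau}}{\rho_0(m_{0,\tau})}
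\end{equation}
exists as a uniform limit, and is positive and bounded. Letting $\tau\to\infty$ in $M_{s,t}m_{t,\tau}=m_{s,\tau}$ shows that $h$ is harmonic. The first limit in (ii) follows from \eqref{mass}. Letting $\tau\to\infty$ in Lemma~\ref{lem:dob} with Dirac masses gives $\dob(Q_{s,t})\le q_{s,t}$. So (ii) holds. The first limit in (ii) determines each $h_s$ up to a factor, and harmonicity forces these factors to be equal.

The upper bound in \eqref{twosided} is \eqref{weighted} with $\mu=\delta_x$, $s_0=s$ and $\gamma=\nu=\rho_s/\rho_s(\1)$. For this $\nu$, the function given by Theorem~\ref{th:main} is $\rho_s(\1)h_s$. The lower bound is Lemma~\ref{lem:rank}.

Now assume (ii), and fix $s\ge0$ and $\eta\in(0,1)$. Choose $u\ge s$ with $\dob(Q_{s,u})\le\eta$. Then choose $t\ge u$ such that, for each $\tau\ge t$, there is $k_\tau>0$ with
\[
(1-\eta)k_\tau h_u\le m_{u,\tau}\le k_\tau h_u .
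\]
For $x,y\in\X_s$, set $a_z=h_s(z)$ and $\nu=(\delta_xM_{s,u}/a_x)\wedge(\delta_yM_{s,u}/a_y)$. Then $\nu(h_u)$ is the mass of $\delta_xQ_{s,u}\wedge\delta_yQ_{s,u}$, which is at least $1-\eta$. Since $m_{s,\tau}\le k_\tau h_s$, we get
\[
a_z\nu(m_{u,\tau})\ge(1-\eta)^2k_\tau h_s(z)\ge(1-\eta)^2m_{s,\tau}(z).
\]
So $(1-\eta)^2$ is a coupling constant on $[s,u]$ with horizon $t$. As $\eta$ is arbitrary, (i) holds.
\end{proof}

It remains to construct a minorizing measure valid for all initial points. The idea of doing so by composing kernels is classical, as in the construction of small sets \cite[Chapter 5]{MT}. The following version does not lose anything in the exponential rate, which will matter in Section~\ref{sec:gap}.

\begin{lem}[A common minorizing measure]\label{lem:common}
Assume \eqref{CG} and (i). Let $n\ge2$, $\kappa\le1$ and $u_0\le\dots\le u_n$, with $E(u_{j-1},u_j)\le\kappa$ for $1\le j\le n$. If $\eps=1-(n+1)\kappa^{n-1}$ is positive, it is a common coupling constant on $[u_0,u_n]$.
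\end{lem}

\begin{proof}
Write $h^j=h_{u_j}$, $\rho^j=\rho_{u_j}$ and $N_j=M_{u_{j-1},u_j}-h^{j-1}\otimes\rho^j$, where $\delta_x(h\otimes\rho)=h(x)\rho$. Since $N_jh^j=0$ and $\rho^{j-1}N_j=0$,
\begin{equation}\label{split}
M_{u_0,u_n}=h^0\otimes\rho^n+N_1\cdots N_n .
\end{equation}
Let $N_j^\pm(x,\cdot)$ be the positive and negative parts of $N_j(x,\cdot)$, and let $|N_j|=N_j^++N_j^-$. These are kernels, because $N_j^+(x,A)=\sup_BN_j(x,A\cap B)$, with $B$ ranging over a countable generating algebra.

Let $f=m_{u_n,\tau}$ with $\tau\ge u_n$. We have
\begin{equation}\label{three}
N_j^-\le h^{j-1}\otimes\rho^j,\qquad|N_n|f\le\kappa\,\rho^n(f)\,h^{n-1},\qquad|N_j|h^j\le\kappa\,h^{j-1}.
\end{equation}
The first bound is the positivity of $M$, and the second is the definition of $E$. The third follows from that definition and \eqref{hlim} by letting the terminal time tend to infinity.

By telescoping,
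\[
N_1\cdots N_n=N_1^+\cdots N_n^+-\sum_{j=1}^nN_1\cdots N_{j-1}\,N_j^-\,N_{j+1}^+\cdots N_n^+ .
\]
Moreover \eqref{three} gives
\[
\delta_xN_1\cdots N_{j-1}N_j^-\le\big(|N_1|\cdots|N_{j-1}|h^{j-1}\big)(x)\,\rho^j\le\kappa^{j-1}h^0(x)\,\rho^j .
\]
Inserting this in \eqref{split}, we obtain
\[
\delta_xM_{u_0,u_n}\ge h^0(x)(\rho^n-\zeta),\qquad\text{where}\quad\zeta=\sum_{j=1}^n\kappa^{j-1}\rho^jN_{j+1}^+\cdots N_n^+
\]
does not depend on $x$. The left-hand side is a positive measure, so it dominates $h^0(x)\nu$ with $\nu=(\rho^n-\zeta)_+$.

By \eqref{three} and $\rho^j(h^j)=1$, we have $\zeta(f)\le n\kappa^{n-1}\rho^n(f)$. By \eqref{split} and \eqref{three}, we have $m_{u_0,\tau}\le(1+\kappa^n)\rho^n(f)h^0$. Therefore
\[
h^0(x)\,\nu(f)\ge\frac{1-n\kappa^{n-1}}{1+\kappa^n}\,m_{u_0,\tau}(x)\ge\eps\,m_{u_0,\tau}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (i)$\Leftrightarrow$(iii)]
Lemma~\ref{lem:comp}(i) shows that (iii) implies (i). Conversely, under (i), \eqref{twosided} gives $E(s,t)\to0$ for every $s$. Given $t_{i-1}$, choose $u\ge t_{i-1}+1$ and then $t_i\ge u$ such that $E(t_{i-1},u)$ and $E(u,t_i)$ are at most $1/6$. By Lemma~\ref{lem:common} with $n=2$, the number $1/2$ is a common coupling constant on $[t_{i-1},t_i]$. Lemma~\ref{lem:comp}(iii) then gives (iii), with $c_i=d_i=1/2$.
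\end{proof}

\section{Applications}\label{sec:app}

We begin with an equation for which the capacity has an explicit lower bound. We then treat uniformly ergodic, homogeneous and stationary semigroups.

\subsection{A selection--mutation equation with rare mutations}

Consider the equation
\[
\partial_tu_t=r_t\,u_t+u_t(\X)\,\eta_t
\]
for measures on a space $\X$ whose singletons are measurable. Individuals of type $x$ have growth rate $r_t(x)$, and each individual produces mutants according to the measure $\eta_t\in\M_+(\X)$. We assume that $r$ is jointly measurable, that $\eta$ is a kernel, and that $\|r_t\|_\infty+\eta_t(\X)$ is locally bounded. The semigroup is obtained by iterating the Duhamel formula
\begin{equation}\label{duh}
M_{s,t}f(x)=\e^{\int_s^tr_w(x)dw}f(x)+\int_s^t\e^{\int_s^ur_w(x)dw}\,\eta_u(M_{u,t}f)\,du .
\end{equation}

\begin{theo}
Assume that some $x_0\in\X$ satisfies $r_t(x)\le r_t(x_0)$ for all $t$ and $x$. Then
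\[
C(s,t)\ge\int_s^t\eta_u(\{x_0\})\,du .
\]
If this integral diverges as $t\to\infty$, then \eqref{main} holds with $q_{s,t}$ replaced by $\exp(-\int_s^t\eta_u(\{x_0\})du)$.
\end{theo}

\begin{proof}
By \eqref{duh}, $m_{v,\tau}\le m_{v,\tau}(x_0)$, so \eqref{A2} holds with $\nu=\delta_{x_0}$ and $d=1$. Let $K$ bound $\|r_u\|_\infty+\eta_u(\X)$ on $[s,t]$, and let $[u,v]\subset[s,t]$ have length $\ell$. Gr\"onwall's lemma gives $m_{u,v}\le\e^{K\ell}$. Using \eqref{duh} twice gives
\[
\delta_xM_{u,v}\ge\e^{-K\ell}\Big(\int_u^v\eta_w(\{x_0\})\,dw\Big)\delta_{x_0}.
\]
So \eqref{A1} holds with $c=\e^{-2K\ell}\int_u^v\eta_w(\{x_0\})dw$. Sum over a regular subdivision of $[s,t]$, use $-\log(1-c)\ge c$, and let $\ell\to0$.
\end{proof}

The bound does not involve the strength of selection, and the mutation rate may tend to zero. It is an equality when $r=0$, $\eta_t$ is a multiple of $\delta_{x_0}$ and $\X\ne\{x_0\}$. Indeed, in that case $\Phi_{s,t}(\delta_x)(\{x\})=\exp(-\int_s^t\eta_u(\{x_0\})du)$ for $x\ne x_0$, and Lemma~\ref{lem:dob} applies.

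\subsection{Uniformly ergodic semigroups and a question of Champagnat and Villemonais}

Set
\[
\Delta(s,t)=\sup_{\mu,\tilde\mu\in\P(\X_s)}\|\Phi_{s,t}(\mu)-\Phi_{s,t}(\tilde\mu)\|_\TV,\qquad\Delta_k=\sup_{s\ge0}\Delta(s,s+k).
\]
If $\inf_sd_{s,s+L}>0$ for some $L$, then $\Delta_k$ decays exponentially \cite[Theorem 2.1]{CV18}. The converse holds for homogeneous semigroups \cite[Theorem 2.1]{CV16}, and \cite[Section 2]{CV18} asks whether it extends to the non-homogeneous case. It does not, even for a killed chain on two states (Appendix~\ref{app:two}). What is missing is the following condition on $\gamma_t=\Phi_{0,t}(\rho_0)$: there are $b>0$ and $T\ge0$ such that
\begin{equation}\label{N}\tag{N}
\gamma_t(m_{t,t+u})\ge b\,\|m_{t,t+u}\|_\infty\qquad(t\ge T,\ 0\le u\le1).
\end{equation}

\begin{theo}\label{th:unif}
Under \eqref{CG}, the following are equivalent.
\begin{enumerate}
\item[(a)] There are $L,c,d>0$ such that \eqref{A1}--\eqref{A2} hold on every interval $[s,s+L]$, with the constants $c,d$ and a measure depending on $s$.
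\item[(b)] There is $L>0$ such that $\inf_{s\ge0}d_{s,s+L}>0$.
\item[(c)] Condition \eqref{N} holds and $\Delta_k$ decays exponentially.
\item[(d)] Condition \eqref{N} holds and $\sum_{k\ge0}\Delta_k<\infty$.
\end{enumerate}
\end{theo}

Condition \eqref{N} is automatic when the functions $m_{t,t+u}$, $u\le1$, lie between two positive constants. In particular, the answer to the question is positive for Feynman--Kac semigroups with a bounded potential on a countably generated space.

\begin{proof}
Under (a) we have $d_{s,s+L}\ge cd$, which gives (b). Assume (b), and let $b$ be the infimum there. Lemmas~\ref{lem:comp}(ii) and \ref{lem:dob} give $\Delta(s,t)\le2(1-b)^{\lfloor(t-s)/L\rfloor}$. For $t\ge L$, the measure $\gamma_t$ is a mixture of the measures $\Phi_{t-L,t}(\delta_x)$, each of which gives $m_{t,\tau}$ an integral of at least $b\|m_{t,\tau}\|_\infty$. So (c) holds, and (c) clearly implies (d).

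Assume (d). We first extend \eqref{N} to all terminal times, by a product argument like the one for the homogeneous case in \cite{CV16}. Let $\tau\ge t\ge T$, $k=\lfloor\tau-t\rfloor$ and $g_j=m_{t+j,\min(t+j+1,\tau)}$ for $0\le j\le k$. For every $\mu\in\P(\X_t)$,
\[
\mu(m_{t,\tau})=\prod_{j=0}^k\Phi_{t,t+j}(\mu)(g_j).
\]
Since $\Phi_{t,t+j}(\gamma_t)=\gamma_{t+j}$, condition \eqref{N} gives
\[
\Phi_{t,t+j}(\delta_x)(g_j)\le\gamma_{t+j}(g_j)+\Delta_j\|g_j\|_\infty\le(1+\Delta_j/b)\,\gamma_{t+j}(g_j).
\]
Taking the product over $j$, we get
\begin{equation}\label{beta}
\|m_{t,\tau}\|_\infty\le\beta\,\gamma_t(m_{t,\tau}),\qquad\beta=\exp\Big(\frac1b\sum_{j\ge0}\Delta_j\Big).
\end{equation}

Now let $k\ge T$ be an integer, $s\ge0$ and $t=s+k$. By \eqref{beta},
\[
|\Phi_{s,t}(\delta_x)-\gamma_t|(m_{t,\tau})\le\beta\Delta_k\,\gamma_t(m_{t,\tau})\qquad(x\in\X_s,\ \tau\ge t).
\]
Lemma~\ref{lem:rank} yields $q_{s,s+k}\le3\beta\Delta_k$. So Theorem~\ref{th:conv} applies, and by \eqref{twosided} we can fix $k\ge\max(T,1)$ such that $E(s,s+k)\le1/6$ for all $s$. By Lemma~\ref{lem:common}, $1/2$ is a common coupling constant on every interval $[s,s+2k]$. Lemma~\ref{lem:comp}(iii) with $\mu=\gamma_s$, together with \eqref{beta}, gives (a) with $L=2k$, $c=1/2$ and $d=1/(2\beta)$.
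\end{proof}

\subsection{Homogeneous semigroups and the spectral gap}\label{sec:gap}

Let $M_{s,t}=M_{t-s}$ act on a second countable locally compact Hausdorff space, and write $m_t=M_t\1$. Call a triple $(r,c,d)$ of positive numbers \emph{admissible} if \eqref{A1}--\eqref{A2} hold on $[0,r]$ for some $\nu$. We assume that an admissible triple exists and that $t\mapsto\|m_t\|_\infty$ is locally bounded.

By \cite[Theorem 3.5]{BCG}, there are $\lambda\in\R$, a probability measure $\gamma$ and a positive bounded function $h$ with $\gamma(h)=1$, $\gamma M_t=\e^{\lambda t}\gamma$ and $M_th=\e^{\lambda t}h$. Moreover, the kernels $R_t=\e^{-\lambda t}M_t-h\otimes\gamma$ have exponentially decaying norms $\|R_t\|=\sup_x\|\delta_xR_t\|_\TV$. As $R_{t+u}=R_tR_u$, the spectral gap
\[
\omega=-\lim_{t\to\infty}\frac1t\log\|R_t\|\in(0,\infty]
\]
is well defined. The bound given in \cite{BCG} is $\omega\ge-r^{-1}\log(1-cd)$.

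\begin{theo}\label{th:gap}
With the convention that the expression below is infinite when $c=1$,
\[
\omega=\sup_{(r,c,d)\ \mathrm{admissible}}\ \frac1r\log\Big(1+\frac{cd}{1-c}\Big).
\]
\end{theo}

\begin{proof}
Theorem~\ref{th:conv} applies. With $\rho_0=\gamma$, \eqref{hlim} gives $h_t=\e^{-\lambda t}h$, and $\rho_t=\e^{\lambda t}\gamma$. Thus $E(s,s+t)$ does not depend on $s$, and equals
\[
E(t)=\sup_x\ \sup_{\tau\ge0}\ \frac{|\delta_xR_t|(m_\tau)}{h(x)\,\gamma(m_\tau)}.
\]
Let $(r,c,d)$ be admissible with measure $\nu$. Lemma~\ref{lem:comp}(i) and \eqref{twosided} give, for $t\ge r$,
\[
\|R_t\|\le\|h\|_\infty E(t)\le\|h\|_\infty\,F\bigg(\Big(\frac{1-c}{1-c+cd}\Big)^{\lfloor t/r\rfloor}\bigg).
\]
Hence $\omega$ is at least the supremum.

For the reverse inequality, keep this triple fixed. Integrating \eqref{A1} against $\gamma$ gives $\gamma\ge c\nu$, so that $\gamma(m_\tau)\ge cd\|m_\tau\|_\infty$. Testing \eqref{A1} against $h$ gives $\e^{\lambda r}h\ge c\,\nu(h)\,m_r$. Since $R_{r+t}=\e^{-\lambda r}M_rR_t$, we deduce that
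\[
E(r+t)\le\frac{\|R_t\|}{c^2d\,\nu(h)}.
\]
Given $0<\omega'<\omega$, we can therefore choose $L>0$ with $E(L)\le\kappa:=\e^{-\omega'L}$. By Lemma~\ref{lem:common}, $\eps_n=1-(n+1)\kappa^{n-1}$ is a common coupling constant on $[0,nL]$ for large $n$. By Lemma~\ref{lem:comp}(iii) with $\mu=\gamma$, the triple $(nL,\eps_n,\eps_ncd)$ is admissible. Finally,
\[
\frac1{nL}\log\Big(1+\frac{\eps_n^2\,cd}{(n+1)\kappa^{n-1}}\Big)\xrightarrow[n\to\infty]{}\omega'.\qedhere
\]
\end{proof}

\subsection{Stationary random environments}

Let $(K_n)$ be a stationary ergodic sequence of kernels. Suppose that \eqref{A1}--\eqref{A2} hold on $[n-1,n]$ with jointly stationary and ergodic constants $(c_n,d_n)$, and that $p=\mathbb P(c_1d_1>0)>0$. The ergodic theorem gives, almost surely,
\[
\limsup_{n\to\infty}q_{0,n}^{1/n}\le\bar q:=\exp\mathbb E\log(1-c_1d_1)<1 .
\]
So \eqref{main} holds with a relative error $O(\delta^n)$ for every $\delta>\bar q$. Under the same assumptions, \cite[Theorem 2.1(i)]{Lig} obtains this for $\delta>\bar q^{\,p}$.

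\appendix

\section{Examples on finite spaces}\label{app}

\subsection{Two states}\label{app:two}

Let $\X=\{0,1\}$, $\delta_0K_n=\delta_0$ and $\delta_1K_n=w_n\delta_0+\frac12\delta_1$, with $w_n\ge1$. Dividing $K_n$ by $w_n+\frac12$ gives a killed Markov chain, and changes neither $\Phi$ nor the coupling constants. For integers $k<n$ we have $m_{k,n}(0)=1$ and
\[
w_{k+1}\le m_{k,n}(1)=\sum_{j=k+1}^n2^{k+1-j}w_j+2^{k-n}\le\sum_{j>k}2^{k+1-j}w_j .
\]
Condition \eqref{A1} holds on $[n-1,n]$ with $\nu=\delta_0$ and $c=2/3$. Conversely, any measure below $\delta_0M_{u,v}$ is a multiple of $\delta_0$. Hence $d_{u,v}=0$ if $\lfloor u\rfloor=\lfloor v\rfloor$, and in all cases
\begin{equation}\label{dbound}
d_{u,v}\le\inf_{\tau\ge v}\frac1{m_{v,\tau}(1)}\le\frac1{w_{\lfloor v\rfloor+1}}.
\end{equation}

\paragraph{\it The earlier criteria are strictly stronger}
Take $w_n=n$. Then \eqref{A2} holds on $[n-1,n]$ with $d=1/(2n+4)$, so $\sum c_nd_n=\infty$ and Theorem~\ref{th:main} applies. On the other hand, (A3) forces $\alpha\ge\lfloor t_N\rfloor+1$. For given $\alpha$, only finitely many kernels $M_{k,n}$ can then be used, and none of them satisfies \eqref{A1} with $c=1$. So the capacity of \cite{BCG} is bounded for every $\alpha$. For any subdivision ending in $[n,n+1)$, \eqref{dbound} shows that the product in \eqref{CVcrit} is at least $\prod_{j=1}^n(1-\frac1{j+1})=\frac1{n+1}$, while the last coefficient $d'$ is at most $\frac1{n+1}$. So \eqref{CVcrit} fails for every choice of intervals.

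\paragraph{\it Condition \eqref{A2} is not necessary}
Take $w_n=n^2$. By \eqref{dbound}, $\sum c_id_i\le\sum d_{t_{i-1},t_i}<\infty$ along every subdivision on which \eqref{A1}--\eqref{A2} hold. But $m_{n-1,\tau}(1)\le12n^2$, so \eqref{A2p} holds on $[n-1,n]$ with $d=1/12$. The capacity thus grows at least linearly.

\paragraph{\it Condition \eqref{N} cannot be omitted}
Take $w_n=4^n$. For $k<n$ we have $\Phi_{k,n}(\delta_1)(\{1\})\le1/(2w_n)$, so $\Delta(k,n)\le4^{-n}$. Hence $\Delta(s,t)\le8\cdot4^{-(t-s)}$ for all $s\le t$. However $m_{k,n}(1)\ge2^{k+1+n}\to\infty$ as $n\to\infty$. By \eqref{dbound}, $d_{u,v}=0$ on every interval, and the mass ratios have no finite limit.

\subsection{Three states}

This example shows that \eqref{approx} alone does not force the capacity to diverge. Let $\X=\{0,1,2\}$, $\delta_jK_n=\delta_j+2^n\delta_0$ for $j=1,2$, and $\delta_0K_n=4^{-n}\delta_1K_n$. Backward induction on $k$ gives
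\[
m_{k,n}(1)=m_{k,n}(2)=4^{k+1}m_{k,n}(0)\qquad(k<n).
\]
So $h_k=m_{k,n}/\nu(m_{k,n})$ does not depend on $n>k$. Every measure $\Phi_{k,n}(\mu)$ gives mass $2^n/(1+2^n)$ to the point $0$. Therefore \eqref{main} holds from every initial time $k$, at $t=n>k$, with $F(q_{k,n})$ replaced by $2^{1-n}$.

The state $2$ can only be reached from itself. For integers $\tau>n>k$, we thus have $P^{(\tau)}_{k,n}(1,\{2\})=0$, while
\[
P^{(\tau)}_{k,n}(2,\{2\})=\frac{m_{n,\tau}(2)}{m_{k,\tau}(2)}=\prod_{j=k+1}^n\frac1{1+2^{-j-2}}\ge\e^{-1/4}.
\]
Lemma~\ref{lem:dob} then gives $C(k,n)\le1/4$ for all $k<n$.

\begin{thebibliography}{99}

\bibitem{BCG} V. Bansaye, B. Cloez and P. Gabriel, \emph{Ergodic behavior of non-conservative semigroups via generalized Doeblin's conditions}, Acta Appl. Math. 166 (2020), 29--72. Numbering as in arXiv:1710.05584.

\bibitem{BCGM} V. Bansaye, B. Cloez, P. Gabriel and A. Marguet, \emph{A non-conservative Harris ergodic theorem}, J. London Math. Soc. 106 (2022), 2459--2510.

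\bibitem{Bir} G. Birkhoff, \emph{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{CV16} N. Champagnat and D. Villemonais, \emph{Exponential convergence to quasi-stationary distribution and $Q$-process}, Probab. Theory Related Fields 164 (2016), 243--283.

\bibitem{CV18} N. Champagnat and D. Villemonais, \emph{Uniform convergence of penalized time-inhomogeneous Markov processes}, ESAIM Probab. Stat. 22 (2018), 129--162. Numbering as in arXiv:1603.07477.

\bibitem{CF} S. N. Cohen and E. Fausti, \emph{Hyperbolic contractivity and the Hilbert metric on probability measures}, arXiv:2309.02413.

\bibitem{CN} H. Cohn and O. Nerman, \emph{On products of nonnegative matrices}, Ann. Probab. 18 (1990), 1806--1815.

\bibitem{DM} P. Del Moral, \emph{Feynman--Kac Formulae}, Springer, New York, 2004.

\bibitem{DHJ} P. Del Moral, E. Horton and A. Jasra, \emph{On the stability of positive semigroups}, Ann. Appl. Probab. 33 (2023); arXiv:2112.03751.

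\bibitem{Haj} J. Hajnal, \emph{Weak ergodicity in non-homogeneous Markov chains}, Proc. Cambridge Philos. Soc. 54 (1958), 233--246.

\bibitem{Lig} M. Ligonni\`ere, \emph{Ergodic behavior of products of random positive operators}, arXiv:2312.12088.

\bibitem{Lig2} M. Ligonni\`ere, \emph{On the contraction properties of a pseudo-Hilbert projective metric}, arXiv:2312.11147.

\bibitem{MT} S. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
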